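\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fG}{\widehat{\mathbb{G}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
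\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}

\title[Filtered formal groups and nonunital rings]
{Filtered formal groups, Cartier duality,\\ and nonunital rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moulinos showed that a formal group degenerates over $\AAA^1/\GG_m$ to its Lie algebra, that the resulting filtration is the adic one, and that the degeneration of $\fG_m$ is Cartier dual to the group scheme defining the filtered circle. We give a short proof. The degeneration is obtained by evaluating the formal group on the nonunital ring carried by the tautological line bundle. For $\fG_m$, an argument with polynomials shows that its characters are the solutions of $F_nf=[t^{n-1}]f$ in big Witt vectors. We also check that this degeneration agrees with the one defined by derived mapping stacks.
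\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Moulinos, Robalo and To\"en \cite{MRT} obtain the Hochschild--Kostant--Rosenberg (HKR) filtration on Hochschild homology from a stack $B\HH$ over $\Theta=\AAA^1/\GG_m$, the \emph{filtered circle}. Over a $\Z_{(p)}$-algebra, $\HH$ is defined from the $p$-typical Witt vectors $W$ by
\begin{equation}\label{eq:H}
\HH=\{(t,w)\in\AAA^1\times W : Fw=[t^{p-1}]w\}/\GG_m,
\qquad \lambda\cdot(t,w)=(\lambda t,[\lambda]w).
\end{equation}
Moulinos \cite{Mou} explained why this family is canonical. Every formal group has a deformation to the normal cone over $\Theta$, and $\HH$ is Cartier dual to the deformation of $\fG_m$. He constructs the deformation as the colimit of a groupoid of derived mapping stacks and computes its fibers by formal descent. He then identifies its coordinate ring, and only at that point obtains a group law. The link with $\HH$ rests on a theorem of Sekiguchi and Suwa \cite{SS}.

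The purpose of this paper is to give a simpler proof of these results. The statements themselves are not new.

\subsection{Deformation to the normal cone}
A point of $\Theta$ over a ring $B$ is an invertible $B$-module $L$ with a linear map $t\colon L\to B$. The product $x*y=t(x)y$ makes $L$ a commutative ring without unit. This ring is $B$ when $t$ is an isomorphism, and it has square zero when $t=0$. A formal group can be evaluated on its nil subring $\widehat L=\Nil(B)L$, and we put
\begin{equation}\label{eq:def}
\Def(\fG)(B,L,t)=\fG(\widehat L).
\end{equation}

\begin{thm}[\textit{cf.} {\cite[Theorem 1.6, Corollary 1.7]{Mou}}]\label{thm:main}
Let $\fG=\Spf(A)$ be a formal group of any dimension over any ring $R$, with augmentation ideal $I$ and Lie algebra $\g$.
\begin{enumerate}
\item The stack $\Def(\fG)$ is a formal group over $\Theta$. Its unit section $\Theta\to\Def(\fG)$ restricts over $1$ to the unit section $\Spec(R)\to\fG$, and over $0$ to the zero section $\Spec(R)\to\widehat\g$ of the formal completion of the additive group $\g$.
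\item The filtered algebra $\OO(\Def(\fG))$ is $A$ with its $I$-adic filtration, compatibly with the cogroup structures. This is the unique filtered formal group of weight one with underlying formal group $\fG$.
\item The stack $\Def(\fG)$ is the deformation to the normal cone of the unit section of $\fG$ in the sense of \cite[Construction 5.6]{Mou}.
\end{enumerate}
\end{thm}

If $\g\cong R$, then $\widehat\g\cong\fG_a$. Part (iii) shows that the other statements concern the same object as \cite{Mou}. It is the only part involving derived geometry, and nothing else depends on it.

\begin{rem}
In coordinates, \eqref{eq:def} replaces a group law $\Phi(x,y)$ by the familiar $t^{-1}\Phi(tx,ty)$. The closest earlier treatment is Drinfeld's rescaling of formal groups \cite[\S3]{Dri}, which also yields the degeneration to the Lie algebra. When one starts from the rescaled law, one has to check its compatibility with the group axioms and with changes of coordinates, and then descend to $\Theta$. Formula \eqref{eq:def} removes these steps, since it is a group-valued functor on $\Theta$ from the start. Its two ingredients are known: formal groups are treated as functors on nil algebras by Lazard \cite{Laz} and Zink \cite{Zin}, and $x*y=t(x)y$ is the product on a quasi-ideal in the sense of Drinfeld \cite{DriRing}.
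\end{rem}

\subsection{The filtered circle}
The case of $\fG_m$ gives back \eqref{eq:H}.

\begin{thm}[\textit{cf.} {\cite[Theorem 1.8]{Mou}}]\label{thm:circle}
Over any $\Z_{(p)}$-algebra there is an isomorphism
\[
\Def(\fG_m)^\vee\cong\HH
\]
of group schemes over $\Theta$. Thus the filtered circle, and with it the HKR filtration constructed in \cite{MRT}, is obtained by filtered Cartier duality from the adic filtration on $\OO(\fG_m)$.
\end{thm}

A character of $\Def(\fG_m)$ is a power series with constant term $1$, hence a big Witt vector. The isomorphism sends it to its $p$-typical part.

\begin{rem}
Sekiguchi and Suwa \cite{SS} compute this Cartier dual with a map in the opposite direction, a deformed Artin--Hasse exponential whose integrality has to be proved; see also \cite[\S3]{MeRT}. Drinfeld \cite[Appendix D]{Dri} computes the coordinate ring of the dual, a homogenized ring of integer-valued polynomials, and goes on to describe it by Witt vectors. For Witt vector models over $\Z$, see also To\"en \cite{Toe} and Hedenlund--Moulinos \cite{HM}. A third route uses the structure theorems for Cartier modules \cite{Zin}, as in \cite[\S2.3]{Mun}.

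Our argument is closest to the third route. We borrow Cartier's pairing of power series with nilpotent polynomials, and the elements $r_n(c)$ below express the structure equations of the Cartier module. The simplification is that the one fact needed about them follows from a single congruence, \eqref{eq:key}, valid over every ring. We use no theorem of Cartier theory, prove no integrality or flatness statement, and do not compute the coordinate ring of $\HH$.
\end{rem}

\subsubsection*{Outline}
Sections~\ref{sec:formal} and~\ref{sec:filtered} recall the definitions and prove the unicity statement. Section~\ref{sec:def} proves Theorem~\ref{thm:main}(i) and (ii), and Section~\ref{sec:Gm} proves Theorem~\ref{thm:circle}. Section~\ref{sec:derived} proves Theorem~\ref{thm:main}(iii). We do not discuss the results of \cite{Mou} on $\fG$-Hochschild homology and its spectral lifts.

\subsubsection*{Conventions}
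Rings and groups are commutative. We work over a ring $R$, and $\Nil(B)$ is the nilradical of $B$. All rings are discrete until Section~\ref{sec:derived}.

\section{Formal groups and Cartier duality}\label{sec:formal}

\subsection{Formal groups as functors on nil algebras}
A \emph{formal group} over $R$ is a group $\fG=\Spf(A)$ in formal schemes such that, if $I$ is the ideal of the unit, then $\omega=I/I^2$ is finite projective and
\[
A\cong\prod_{j\ge0}\Sym^j_R\omega
\]
as augmented topological algebras. We call such an isomorphism a choice of \emph{coordinates}. The Lie algebra is $\g=\omega^\vee$.

A \emph{nil algebra} is a nonunital $R$-algebra $N$ whose elements are all nilpotent. We set
\[
\fG(N)=\ker\bigl(\fG(R\oplus N)\lra\fG(R)\bigr).
\]
This is a group, functorial in $N$ and in $\fG$. Its elements are the algebra maps $I\to N$ that kill a power of $I$. We use three immediate consequences of this description.
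\begin{enumerate}[label=(\alph*)]
\item For an $R$-algebra $B$, we have $\fG(\Nil(B))=\fG(B)$.
\item If $N^2=0$, then $\fG(N)=\Hom_R(I/I^2,N)=\g\otimes_RN$. The group law is addition, because the comultiplication sends $a\in I$ to $a\otimes1+1\otimes a$ modulo $I\,\widehat\otimes\,I$.
\item A choice of coordinates gives a bijection of pointed sets $\fG(N)\cong\Hom_R(\omega,N)=\g\otimes_RN$, natural in $N$.
\end{enumerate}

\subsection{Cartier duality}
The continuous dual $D=\bigcup_n(A/I^n)^\vee$ of $A$ is a Hopf algebra, and the \emph{Cartier dual} of $\fG$ is $\fG^\vee=\Spec(D)$. A linear map from $D$ to an $R$-algebra $B$ is an element of $A\,\widehat\otimes\,B$. It is an algebra map exactly when this element is group-like. Hence
\begin{equation}\label{eq:cartier}
\fG^\vee(B)=\Hom(\fG_B,\GG_{m,B}).
\end{equation}

\section{Filtered formal groups}\label{sec:filtered}

\subsection{Filtrations and $\AAA^1/\GG_m$}
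The atlas $\AAA^1\to\Theta$ parametrizes the bases $e$ of $L$, and on it we write $t$ for $t(e)$. A function has \emph{weight $n$} if it is multiplied by $\lambda^{-n}$ when $e$ is replaced by $\lambda e$. Such functions are the sections of $L^{\otimes n}$, and $t$ has weight $-1$. A formal scheme $X$ over $\Theta$ thus has a filtered algebra of functions
\[
\Fil^n\OO(X)=\Gamma(X,L^{\otimes n}),
\]
whose transition maps are multiplication by $t$. Conversely, a filtered algebra $D$ defines an affine scheme over $\Theta$ through its Rees algebra $\bigoplus_n(\Fil^nD)\,t^{-n}$.

\begin{defn}
A \emph{filtered formal group of weight one} with underlying group $\Spf(A)$ is a complete, separated, multiplicative filtration $A=\Fil^0\supset\Fil^1\supset\cdots$, respected by the cogroup structure, such that $\gr^1A$ is finite projective and $\gr A=\Sym_R(\gr^1A)$. Its \emph{filtered Cartier dual} is the affine group scheme over $\Theta$ defined by the filtered Hopf algebra $\Fil^{-n}D=(A/\Fil^{n+1})^\vee$.
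\end{defn}

This is the class in which unicity is asserted in \cite[Corollary 4.28]{Mou}. Filtrations there are diagrams of complexes, but their transition maps are injective when the terms and the graded pieces are discrete. The condition on weights is necessary, since the coordinate of $\fG_a$ can be placed in any positive weight.

\subsection{Unicity}
\begin{prop}\label{prop:unique}
A filtered formal group of weight one has $\Fil^n=I^n$ for all $n\geq 0$.
\end{prop}

\begin{proof}
The counit is filtered, so $\Fil^1\subset I$, and equality holds because $A/\Fil^1=R$. Hence $I^n\subset\Fil^n$. Let $a_1,\dots,a_r\in I$ lift generators of $\gr^1A$. They generate the algebra $\gr A$, so each element of $\Fil^n$ is a convergent power series in the $a_i$ with all terms of degree at least $n$. Factoring a monomial of degree $n$ out of each term writes it as a finite sum $\sum_{|\alpha|=n}a^\alpha b_\alpha$, where $b_\alpha\in A$ by completeness. It therefore lies in $I^n$.
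\end{proof}

\section{The deformation of a formal group}\label{sec:def}

\begin{const}
Let $(L,t)$ be a $B$-point of $\Theta$. Give $\widehat L=\Nil(B)L$ the product $x*y=t(x)y$. In a local basis this reads $ae*be=tab\,e$, so it is commutative and associative. The $n$th power of $x$ is $t(x)^{n-1}x$, so $\widehat L$ is a nil algebra. It is functorial in $(B,L,t)$, and we define
\[
\Def(\fG)(B,L,t)=\fG(\widehat L).
\]
This is a functor to abelian groups. It is natural in $\fG$ and commutes with finite products.
\end{const}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(i)}]
By (c), coordinates identify $\fG(\widehat L)$ with $\g\otimes_R\widehat L$. In other words,
\begin{equation}\label{eq:bundle}
\Def(\fG)\cong\widehat E,
\end{equation}
the formal completion of the vector bundle $E=\g\otimes L$ on $\Theta$ along its zero section. So $\Def(\fG)$ is a stack, and a formal group over $\Theta$. Over the point $1$ we have $\widehat L=\Nil(B)$ as algebras, and the fiber is $\fG$ by (a). Over $0$ we have $\widehat L*\widehat L=0$, and the fiber is the additive group $\g\otimes\widehat L$ by (b). This is $\widehat\g$, with $\GG_m$ acting by scaling. Both identifications are isomorphisms of groups, so they preserve the unit sections.
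\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(ii)}]
By \eqref{eq:bundle}, the pullback of $\Def(\fG)$ to $\AAA^1$ has coordinate ring
\begin{equation}\label{eq:rees}
\prod_{j\ge0}R[t]\otimes_R\Sym^j\omega,
\end{equation}
with $\omega$ in weight $1$. Its part of weight $n$ is $\prod_{j\ge\max(n,0)}t^{j-n}\Sym^j\omega$. Restriction to $t=1$ maps this isomorphically onto $I^n$, where $I^n=A$ for $n\le0$. The restriction map is multiplicative, independent of coordinates, and natural in $\fG$. Naturality for the addition $\fG\times\fG\to\fG$, the unit and the inverse shows that it respects the cogroup structures. As $\gr A=\Sym\omega$, we obtain a filtered formal group of weight one. It is unique by Proposition~\ref{prop:unique}.
\end{proof}

\begin{rem}\label{rem:dual}
The Rees algebra of the dual filtration $(A/I^{n+1})^\vee$ is $\bigoplus_jR[t]\otimes(\Sym^j\omega)^\vee$, the continuous $R[t]$-dual of \eqref{eq:rees}. The two Hopf structures agree because they are homogeneous and agree at $t=1$. By \eqref{eq:cartier}, the filtered Cartier dual $\Def(\fG)^\vee$ is therefore the functor of homomorphisms $\Def(\fG)\to\GG_m$ over $\Theta$.
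\end{rem}

\section{The deformation of $\fG_m$}\label{sec:Gm}

Fix a ring $B$ and $t\in B$, so that $L=Be$. The group $\fG_m(\widehat L)$ consists of the elements $1-xe$ of $R\oplus\widehat L$, with $x\in B$ nilpotent. In the coordinate $x$, the law of $\Def(\fG_m)$ is therefore
\[
x\oplus y=x+y-txy.
\]
Its characters are the series $f\in1+xB[[x]]$ with $f(x\oplus y)=f(x)f(y)$.

\subsection{Characters as big Witt vectors}
Identify the additive group of the big Witt ring $\W(B)$ with $1+xB[[x]]$ by $(b_n)\mapsto\prod(1-b_nx^n)$. Then $[b]=1-bx$, and the Frobenius ring maps satisfy $F_n[b]=[b^n]$ and $F_mF_n=F_{mn}$. We have the standard formulas
\begin{equation}\label{eq:witt}
([\lambda]f)(x)=f(\lambda x),\qquad
(F_nf)(c)=\prod_{i=1}^nf(a_i)\quad\text{if }\ 1-cz^n=\prod_{i=1}^n(1-a_iz),
\end{equation}
where $c$ and the $a_i$ are nilpotent elements of a $B$-algebra. They are clear for $f=1-bx$. The general case follows by truncating $f$ and splitting it into linear factors over a finite free extension of $B$.

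\begin{prop}\label{prop:key}
A series $f\in1+xB[[x]]$ satisfies $f(x\oplus y)=f(x)f(y)$ if and only if
\begin{equation}\label{eq:eigen}
F_nf=[t^{n-1}]f\qquad\text{for all }n\ge1.
\end{equation}
\end{prop}

\begin{proof}
Identities of power series can be tested on elements of a nilpotent ideal $J$ in a variable $B$-algebra $C$. The polynomials $\Lambda=1+zJ[z]$ form a group under multiplication. Consider the maps
\begin{align*}
\sigma&\colon\Lambda\lra(J,\oplus),& 1-\textstyle\sum_nc_nz^n&\longmapsto\textstyle\sum_nt^{n-1}c_n,\\
\chi&\colon\Lambda\lra C^\times,& \textstyle\prod_i(1-a_iz)&\longmapsto\textstyle\prod_if(a_i).
\end{align*}
The first is a homomorphism because $1-t\sigma(g)=g(t)$ and $1-t(a\oplus b)=(1-ta)(1-tb)$. Here we may cancel $t$, since the assertion is a universal polynomial identity. In the second, the $a_i$ are nilpotent elements of a finite free extension of $C$. By the theorem on symmetric functions, $\prod f(a_i)$ is a power series over $B$ in the coefficients of $\prod(1-a_iz)$. So $\chi$ is well defined, and it is visibly a homomorphism. By \eqref{eq:witt},
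\[
\sigma(1-cz^n)=t^{n-1}c,\qquad \chi(1-cz^n)=(F_nf)(c).
\]

If $f$ is a character, then $\chi=f\circ\sigma$, as one sees on linear factors. Evaluating at $1-cz^n$ gives \eqref{eq:eigen}.

Conversely, assume \eqref{eq:eigen}. Then both $\sigma$ and $\chi$ kill the elements
\[
r_n(c)=\frac{1-cz^n}{1-t^{n-1}cz},\qquad c\in J,\ n\ge1.
\]
These generate $\ker\sigma$. Indeed, let $g=1-\sum c_nz^n$ lie in $\ker\sigma$ and have all $c_n\in J^k$. Then
\begin{equation}\label{eq:key}
\prod_nr_n(c_n)\equiv1-\sum_nc_nz^n+\sigma(g)z=g\pmod{J^{2k}}.
\end{equation}
Dividing $g$ by this product replaces $k$ by $2k$, and we reach $1$ in finitely many steps. Hence $\chi$ kills $\ker\sigma$. In particular, it takes the same value on $(1-az)(1-bz)$ and on $1-(a\oplus b)z$. This says that $f(a)f(b)=f(a\oplus b)$.
\end{proof}

\subsection{Passage to $p$-typical Witt vectors}
Now let $B$ be a $\Z_{(p)}$-algebra. The projection $\pi\colon\W(B)\to W(B)$ is a ring map with $\pi[b]=[b]$ and $\pi F_p=F\pi$. We use the usual decomposition of the big Witt ring \cite[Proposition 1.10]{Hes}: the map
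\begin{equation}\label{eq:decomp}
\W(B)\lra\prod_{p\nmid m}W(B),\qquad f\longmapsto(\pi F_mf)_m,
\end{equation}
is bijective. (It is triangular in Witt coordinates: the coordinate of $F_mf$ with index $p^r$ is $mb_{mp^r}$ plus a polynomial in the earlier coordinates $b_i$ of $f$.)

\begin{lem}\label{lem:ptypical}
The projection $\pi$ maps the solutions of \eqref{eq:eigen} bijectively onto the solutions of $Fw=[t^{p-1}]w$.
\end{lem}

\begin{proof}
If $f$ solves \eqref{eq:eigen}, then $w=\pi f$ satisfies
\begin{equation}\label{eq:components}
\pi F_kf=[t^{k-1}]w
\end{equation}
for all $k$. The case $k=p$ is the equation for $w$, and $w$ determines $f$ by \eqref{eq:decomp}.

Conversely, given a solution $w$, define $f$ by imposing \eqref{eq:components} for $p\nmid k$. Applying $F$ turns \eqref{eq:components} for $k$ into \eqref{eq:components} for $pk$, so it holds for all $k$. Then $\pi F_m$ sends both $F_nf$ and $[t^{n-1}]f$ to $[t^{mn-1}]w$. These two vectors are therefore equal, again by \eqref{eq:decomp}.
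\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
By Remark~\ref{rem:dual}, Proposition~\ref{prop:key} and Lemma~\ref{lem:ptypical}, the map $f\mapsto\pi f$ is an isomorphism between the pullbacks of the groups $\Def(\fG_m)^\vee$ and $\HH$ to $\AAA^1$. Replacing $e$ by $\lambda e$ replaces $t$ by $\lambda t$ and $f(x)$ by $f(\lambda x)=[\lambda]f$. This matches the action in \eqref{eq:H}, so the isomorphism descends to $\Theta$. The last assertion follows from Theorem~\ref{thm:main}(ii), since the filtered circle is $B\HH$ and the filtration of \cite{MRT} is defined by mapping out of it.
\end{proof}

\section{Comparison with the derived construction}\label{sec:derived}

We first spell out \cite[Constructions 5.1 and 5.6]{Mou} for the unit section of $\fG$. Let $B$ be a simplicial commutative $R$-algebra with a point $(L,t)$ of $\Theta$. Write $B/L$ for the derived quotient, so that $L\to B\to B/L$ is a fiber sequence. Let
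\[
B^{(n)}=B\times_{B/L}\cdots\times_{B/L}B\qquad(n+1\text{ factors}).
\]
Then $\Spec B^{(\bullet)}$ is the pullback of the cogroupoid $S^{0,\bullet}_{\mathrm{fil}}$ of \cite{Mou}. The stack of maps over $\fG$ from this cogroupoid to $\Spec(R)$ has points
\[
M_n(B,L,t)=\fib\bigl(\fG(B)\lra\fG(B^{(n)})\bigr).
\]
The deformation to the normal cone is defined there as the colimit of $M_\bullet$, where the universal property is tested on derived schemes \cite[Warning 2.8, Remark 5.9]{Mou}. Theorem~\ref{thm:main}(iii) is thus the following statement.

\begin{prop}
The groupoid $M_\bullet$ is the \v{C}ech nerve of the unit section $\Theta\to\Def(\fG)$. For every relative derived scheme $Z$ over $\Theta$, the map
\[
\Map_\Theta(\Def(\fG),Z)\lra\Tot\Map_\Theta(M_\bullet,Z)
\]
is an equivalence.
\end{prop}

\begin{proof}
Choose coordinates. Then $\fG(B)$ is the union of the nilpotent components of the space $V(B)=\Omega^\infty(\g\otimes B)$. As $B\to B^{(n)}$ has a retraction, replacing $\fG$ by $V$ does not change $M_n$. The functor $V$ preserves fiber products, and the fiber of $V(B)\to V(B/L)$ is $E(B)=\Omega^\infty(\g\otimes L)$. Passing to fibers over $0\in V(B/L)$ gives
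\[
M_n(B,L,t)=\fib\bigl(E(B)\xrightarrow{\ \mathrm{diag}\ }E(B)^{n+1}\bigr),
\]
naturally in $[n]$. This is the \v{C}ech nerve of the zero section of $E$. Since $\widehat E\to E$ is a monomorphism, it is also that of the zero section of $\widehat E\cong\Def(\fG)$.

The second assertion is local on $\Theta$, so we may work over a discrete ring $B$ with $E=\Spec(P)$ and $P=B[u_1,\dots,u_d]$. The $M_n$ and $\widehat E$ all have underlying space $\Spec(B)$. After fixing the restriction of a map to $M_0=\Spec(B)$ and localizing further, we may therefore assume that $Z$ is affine. It remains to show that
\[
B[[u_1,\dots,u_d]]\simeq\Tot C^\bullet,\qquad C^n=B\otimes_P\cdots\otimes_PB\quad(n+1\text{ factors}),
\]
with derived tensor products.

For any map of commutative algebras $P\to B$ with fiber $J$, the fiber of $P\to\Tot_mC^\bullet$ is $J^{\otimes_P(m+1)}$ \cite[Proposition 2.14]{MNN}. Grade everything by degree in the $u_i$. Here $J=(u_1,\dots,u_d)$, so this fiber lives in degrees greater than $m$. Hence $P_j\simeq\Tot C^\bullet_j$ in each degree $j$. By the Koszul resolution, $C^n$ lives in degrees $0,\dots,nd$, so it is the product of its graded pieces. Totalization commutes with products, and we obtain $\Tot C^\bullet\simeq\prod_jP_j$, as required.
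\end{proof}

\begin{rem}
The fiber of $V(B)\to V(B/L)$ is an instance of the description of the deformation space as a Weil restriction; see \cite{HKR}. The last paragraph of the proof is the case of a zero section in the theorem on derived completion of Carlsson \cite{Car}, which underlies the formal descent used in \cite{Mou}.
\end{rem}

\end{document}
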